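\documentclass[letterpaper]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[round]{natbib}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\s}{\mathbf{s}}
\newcommand{\minflg}{Min-$2$-FLG}
\newcommand{\uniflg}{Uniform-$2$-FLG}

\title{A Short Proof of Approximate Stability in Facility Location with Clients That Minimize Total Waiting Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the two-stage game in which facilities pick vertices of a graph and clients then split their purchasing power among nearby facilities so that their total waiting time is as small as possible.
Exact subgame perfect equilibria can fail to exist in this game.
Krogmann, Lenzner, and Skopalik (AAAI 2023) showed that a $(1+\epsilon)$-approximate equilibrium for clients who split evenly is a $(3+2\epsilon)$-approximate equilibrium for clients who minimize waiting time.
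We give a shorter proof, built on one exchange argument and one summation over the clients.
It also lowers the factor to $2+2\epsilon$, which confirms their conjecture that $2$-approximate subgame perfect equilibria always exist.
\end{abstract}

\section{Introduction}
A shop that chooses its location has to anticipate both its competitors and its customers.
In the classical model of \citet{hotelling} and \citet{downs} the customers are easy to predict, since each of them walks to the nearest shop.
This changes once they also dislike queues, as in the model of \citet{kohlberg}.
The customers then play a game of their own, and a single relocation can alter the revenue of shops far away.

\citet{KLS23} study such a two-stage game on graphs, with clients who divide their purchasing power to minimize their total waiting time.
They show that subgame perfect equilibria (SPE) may be absent and that deciding their existence is NP-hard.
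Their main positive result is that a much simpler game, in which clients split evenly among all reachable facilities, can serve as a proxy.
Its $(1+\epsilon)$-approximate equilibria are easy to compute and are $(3+2\epsilon)$-approximate SPE of the original game.

In this paper, we prove this approximation theorem by a more direct route, which also yields the best possible constant for the proxy.

\paragraph*{Related Work.}
Clients who split evenly within a limited range were considered by \citet{feldman}.
On graphs they give rise to a covering game \citep{gairing}, which has the exact potential of \citet{rosenthal}.
Two-stage facility location has also been studied with clients who minimize their maximum waiting time \citep{KLMS21} and with clients who cannot split their weight \citep{KLSUV24}.
Our client stage is an atomic splittable congestion game with linear costs.
Such games have a convex quadratic potential \citep{CCS09}, and \citet{HT22} compute exact equilibria for singleton strategies even with player-specific affine costs.

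The work we build on is that of \citet{KLS23}, whose proof is the only one of the approximation theorem that we know.
It first bounds the ratio between the largest and the smallest facility load, and then distinguishes whether a deviating facility ends up with the largest load.
If it does not, the move is split into a removal and an insertion.
These are controlled by a monotonicity lemma that compares the client equilibria for $k$ and for $k-1$ facilities.

Several of our ingredients come from that paper: the proxy game, the algorithm and its analysis via the potential, the observation that clients give less to busier facilities (their Lemmas~1 and~2), and the comparison with even splitting at the least loaded facility (their Lemma~3).
We prove everything that we use from it.
The entry value defined below is a marginal gain of Rosenthal's potential.
Marginal gains of the same harmonic objective are used to analyze local search for proportional approval voting \citep{aziz}.

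\paragraph*{Our Contribution.}
We compare all loads with a single number $M$, the most that an additional facility could earn from evenly splitting clients.
Before a deviation, every facility earns at least $M/(1+\epsilon)$.
Afterwards, the deviator earns at most $2M$.

The new step is the second bound (Lemma~\ref{lem:after}).
We obtain it by summing over all facilities that end up at least as busy as the deviator.
This replaces the monotonicity lemma, the intermediate game with $k-1$ facilities, the bound on the load ratio, and the case distinction.
The uniqueness of client equilibria is not needed either.

The resulting factor is $2+2\epsilon$, so the theorem of \citet{KLS23} follows at full strength.
They also conjectured that $2$-approximate SPE exist and that their algorithm finds them.
Existence is the case $\epsilon=0$.
A short supplement, which the main proof does not depend on, confirms the algorithmic part.

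\section{Model and Preliminaries}
We follow the notation of \citet{KLS23}.
An instance consists of $k\ge1$ \emph{facilities} $f_1,\dots,f_k$ and a directed graph $H=(V,E,w)$ whose vertices $v_1,\dots,v_n$ are \emph{clients} with rational weights $w(v_i)\ge0$.
The \emph{shopping range} of $v_i$ is $N(v_i)=\{v_i\}\cup\{z\mid (v_i,z)\in E\}$.
We write $A(z)=\{v_i\mid z\in N(v_i)\}$ for the clients who can reach the vertex $z$.

First, each facility $f_j$ picks a vertex $s_j$, where several facilities may pick the same one.
This gives a \emph{facility placement profile} $\s\in V^k$.
Let $N_\s(v_i)=\{f_j\mid s_j\in N(v_i)\}$ and $n_i(\s)=|N_\s(v_i)|$.
Second, each client $v_i$ assigns an amount $\sigma(\s,v_i)_j\ge0$ to each facility $f_j$.
These amounts vanish outside $N_\s(v_i)$ and add up to $w(v_i)$ whenever $n_i(\s)\ge1$.
Facility $f_j$ wants to maximize its \emph{load} $\ell_j(\s,\sigma)=\sum_i\sigma(\s,v_i)_j$.

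In the \emph{\minflg}, client $v_i$ wants to minimize her total waiting time
\[
L_i(\s,\sigma)=\sum_{j=1}^k\sigma(\s,v_i)_j\,\ell_j(\s,\sigma).
\]
We call $\sigma$ a \emph{client equilibrium} if at no profile $\s$ a client can lower this cost by changing only her own amounts.
For $\alpha\ge1$, the pair $(\s,\sigma)$ is an \emph{$\alpha$-approximate SPE} if $\sigma$ is a client equilibrium and
\[
\ell_p((z,s_{-p}),\sigma)\le\alpha\,\ell_p(\s,\sigma)\qquad\text{for all $f_p$ and all $z\in V$,}
\]
where $(z,s_{-p})$ is the profile $\s$ with $f_p$ moved to $z$.

In the \emph{\uniflg}, all clients split evenly, so that $f_j$ earns
\[
u_j(\s)=\sum_{v_i\in A(s_j)}\frac{w(v_i)}{n_i(\s)}.
\]
Here $\s$ is an $\alpha$-approximate SPE if $u_p(z,s_{-p})\le\alpha\,u_p(\s)$ for all $f_p$ and $z$.

Finally, we define the \emph{entry value} of a vertex $z$ and its maximum by
\[
e_\s(z)=\sum_{v_i\in A(z)}\frac{w(v_i)}{n_i(\s)+1},\qquad M(\s)=\max_{z\in V}e_\s(z).
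\]
Thus $e_\s(z)$ is what a $(k+1)$-st facility on $z$ would earn in the \uniflg.

\section{Client Equilibria}
A client equilibrium exists and can be evaluated at any given profile in polynomial time.
Appendix~\ref{app:clients} recalls the standard argument.
Beyond this, we need just one property: a client never gives more to the busier of two facilities.

\begin{lemma}\label{lem:order}
Let $\sigma$ be a client equilibrium and let $f_p,f_q\in N_\s(v_i)$.
If $\ell_p(\s,\sigma)\ge\ell_q(\s,\sigma)$, then $\sigma(\s,v_i)_p\le\sigma(\s,v_i)_q$.
\end{lemma}
\begin{proof}
Write $x_p,x_q$ for the two amounts and $\ell_p,\ell_q$ for the two loads.
If $x_p>x_q$, then $v_i$ can shift $\delta=(x_p-x_q)/4$ from $f_p$ to $f_q$.
Her cost changes by
\[
(x_p-\delta)(\ell_p-\delta)+(x_q+\delta)(\ell_q+\delta)-x_p\ell_p-x_q\ell_q
=\delta(\ell_q-\ell_p)-2\delta^2<0,
\]
which is impossible in a client equilibrium.
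\end{proof}

\section{Approximation of SPE}
This section shows that passing from the \uniflg{} to the \minflg{} costs at most a factor of $2$.
No smaller constant is possible: \citet[Example~1]{KLS23} give exact SPE of the \uniflg{} in which the gain from a deviation in the \minflg{} tends to $2$.
Throughout, $\sigma$ is an arbitrary client equilibrium of the \minflg.

We begin with a lower bound on the loads before a deviation.

\begin{lemma}\label{lem:before}
If $\s$ is an $\alpha$-approximate SPE in the \uniflg, then $M(\s)\le\alpha\,\ell_p(\s,\sigma)$ for every facility $f_p$.
\end{lemma}
\begin{proof}
It suffices to consider a facility $f_p$ of minimum load $\ell_p(\s,\sigma)$.
By Lemma~\ref{lem:order}, each client $v_i\in A(s_p)$ gives $f_p$ her largest amount, which is at least $w(v_i)/n_i(\s)$.
Hence $u_p(\s)\le\ell_p(\s,\sigma)$.
If $f_p$ moves to any vertex $z$, then each client $v_i$ has at most $n_i(\s)+1$ facilities in range.
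Therefore
\[
e_\s(z)\le u_p(z,s_{-p})\le\alpha\,u_p(\s)\le\alpha\,\ell_p(\s,\sigma).\qedhere
\]
\end{proof}

Next, we bound the load after a deviation.
This bound holds for every profile, stable or not.

\begin{lemma}\label{lem:after}
For every profile $\s$, facility $f_p$, and vertex $z$, the profile $\s'=(z,s_{-p})$ satisfies $\ell_p(\s',\sigma)\le2M(\s)$.
\end{lemma}
\begin{proof}
Let $T=\{f_j\mid\ell_j(\s',\sigma)\ge\ell_p(\s',\sigma)\}$, so that $f_p\in T$.
Fix a client $v_i$ and abbreviate $n_i=n_i(\s)$.
Under $\s'$, let $t_i$ be the number of facilities of $T$ in her range and let $y_i$ be the total amount that she gives to them.
Let $a_i,b_i\in\{0,1\}$ indicate whether $v_i\in A(s_p)$ and whether $v_i\in A(z)$, respectively.
Then $n_i(\s')=n_i-a_i+b_i$.

Suppose that $t_i\ge1$.
By Lemma~\ref{lem:order}, the facilities of $T$ in her range receive her $t_i$ smallest amounts, so their average is at most her overall average $w(v_i)/n_i(\s')$.
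This is the first inequality in
\begin{equation}\label{eq:client}
y_i\le w(v_i)\,\frac{t_i}{n_i-a_i+b_i}
\le w(v_i)\,\frac{t_i+1+a_i-b_i}{n_i+1}
\le w(v_i)\,\frac{2t_i+a_i-b_i}{n_i+1}.
\end{equation}
The second adds $1+a_i-b_i\ge0$ to both the numerator and the denominator of a fraction that is at most $1$.
The third uses $t_i\ge1$.
If $t_i=0$, then $y_i=b_i=0$, so the last expression in \eqref{eq:client} still bounds $y_i$.

We now sum over all clients.
By the definition of the entry value,
\begin{align*}
|T|\,\ell_p(\s',\sigma)\le\sum_{i=1}^n y_i
&\le2\sum_{f_j\in T}e_\s(s'_j)+e_\s(s_p)-e_\s(z)\\
&=2\sum_{f_j\in T\setminus\{f_p\}}e_\s(s_j)+e_\s(s_p)+e_\s(z)
\le2\,|T|\,M(\s).\qedhere
\end{align*}
\end{proof}

Together, the two bounds give the approximation theorem.

\begin{theorem}\label{thm:main}
Let $\epsilon\ge0$.
If $\s$ is a $(1+\epsilon)$-approximate SPE in the \uniflg, then $(\s,\sigma)$ is a $(2+2\epsilon)$-approximate SPE in the \minflg, and in particular a $(3+2\epsilon)$-approximate SPE.
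\end{theorem}
\begin{proof}
For all $f_p$ and $z$, Lemmas~\ref{lem:after} and~\ref{lem:before} give
\[
\ell_p((z,s_{-p}),\sigma)\le2M(\s)\le2(1+\epsilon)\,\ell_p(\s,\sigma).\qedhere
\]
\end{proof}

It remains to find such a profile.
We use the approximate best response dynamics of \citet{KLS23}, stated as Algorithm~\ref{alg:br}.

\begin{algorithm}[t]
\caption{Best responses in the \uniflg}\label{alg:br}
start with any profile $\s$\;
\While{some $f_p$ has $\max_{z\in V}u_p(z,s_{-p})>(1+\epsilon)\,u_p(\s)$}{
move $f_p$ to a vertex attaining this maximum\;
}
\end{algorithm}

\begin{theorem}\label{thm:alg}
Every instance of the \minflg{} has a $2$-approximate SPE.
For rational $\epsilon>0$, Algorithm~\ref{alg:br} finds the placement of a $(2+2\epsilon)$-approximate SPE within $(1+1/\epsilon)k^2$ moves, each of which takes polynomial time.
\end{theorem}
\begin{proof}
Consider the potential $\Phi(\s)=\sum_i w(v_i)\sum_{r=1}^{n_i(\s)}1/r$ of \citet{rosenthal}.
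Deleting $f_p$ lowers it by exactly $u_p(\s)$, so a move of $f_p$ changes $\Phi$ and $u_p$ by the same amount.
A maximizer of $\Phi$ is therefore an exact SPE in the \uniflg, and Theorem~\ref{thm:main} with $\epsilon=0$ proves the first claim.

For the second, let $W=\max_{z\in V}\sum_{v_i\in A(z)}w(v_i)$.
If $W=0$, no move is made, so assume $W>0$.
We have $0\le\Phi(\s)\le\sum_i w(v_i)\,n_i(\s)\le kW$.
A best response earns at least $W/k$, so each move raises $\Phi$ by at least $\frac{\epsilon}{1+\epsilon}\cdot\frac Wk$.
Hence there are at most $(1+1/\epsilon)k^2$ moves, each found by evaluating $kn$ deviations.
Theorem~\ref{thm:main} applies to the final profile.
\end{proof}

This completes the proof of the approximation results of \citet{KLS23}.
As a supplement, Appendix~\ref{app:exact} uses the slack in \eqref{eq:client} to remove the $\epsilon$ from the computed factor.

\begin{theorem}\label{thm:exact}
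With $\epsilon=1/(8k(k+1)+6)$, Algorithm~\ref{alg:br} finds the placement of a $2$-approximate SPE in the \minflg{} within $\mathcal{O}(k^4)$ moves.
\end{theorem}

\section{Conclusion}
Comparing all loads with the largest entry value gives a short proof that even splitting is a good proxy for minimizing waiting time, and it determines the loss to be a factor of $2$.
The clients' costs enter only through Lemma~\ref{lem:order}, so the same guarantee holds for any client behavior that satisfies this lemma.

The factor $2$ is tight for the proxy, but possibly not for the game itself.
We leave open whether placements found by other means achieve a smaller constant on all instances.

\appendix
\section*{Appendix}

\section{Existence and Computation of Client Equilibria}\label{app:clients}
We use the quadratic potential for affine costs; see \citet{CCS09}.
Fix $\s$ and write $x_{ij}=\sigma(\s,v_i)_j$.
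The feasible $x$ form a nonempty rational polytope, on which we consider the convex function
\[
\Psi(x)=\frac12\sum_{j}\Bigl(\bigl(\textstyle\sum_i x_{ij}\bigr)^2+\sum_i x_{ij}^2\Bigr).
\]
The terms of $\Psi$ that involve the amounts of $v_i$ add up to
\[
\sum_j\Bigl(x_{ij}^2+x_{ij}\sum_{h\ne i}x_{hj}\Bigr)=L_i(\s,\sigma).
\]
So no client can improve at a minimizer of $\Psi$, and choosing a minimizer for each $\s$ defines a client equilibrium.
A convex quadratic function with rational coefficients can be minimized exactly over a nonempty rational polytope in polynomial time \citep{KTK}, which gives the claim on computation.

\section{Computation of 2-Approximate SPE}\label{app:exact}
\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $K=k(k+1)$, so that $\epsilon=1/(8K+6)$.
The number of moves follows from Theorem~\ref{thm:alg}.
Let $\s$ be the final profile, and consider a deviation $\s'=(z,s_{-p})$ with the notation from the proof of Lemma~\ref{lem:after}.
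Put $\ell=\ell_p(\s,\sigma)$, $\ell'=\ell_p(\s',\sigma)$, and $M=M(\s)$.
Let $S$ be the total weight of the clients with $t_i\ge2$.

For each of these clients, the last inequality in \eqref{eq:client} has slack at least $w(v_i)/(k+1)$.
The summation therefore gives $|T|\ell'\le2|T|M-S/(k+1)$, and since $|T|\le k$,
\begin{equation}\label{eq:large}
K\ell'\le2KM-S.
\end{equation}

On the other hand, these clients contribute at most $S$ to $\ell'$.
Every other client in $A(z)$ has $t_i=b_i=1$, so by \eqref{eq:client} she contributes at most $w(v_i)/(n_i+1-a_i)$.
This is at most $\frac32\cdot\frac{w(v_i)}{n_i+1}$ unless $a_i=n_i=1$, in which case it exceeds that value by $w(v_i)/4$.
Clients with $a_i=n_i=1$ can reach only $f_p$ under $\s$, so their total weight is at most $\ell$.
Hence
\begin{equation}\label{eq:small}
\ell'\le S+\tfrac32\,e_\s(z)+\tfrac14\,\ell\le S+\tfrac32M+\tfrac14\,\ell.
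\end{equation}

Adding \eqref{eq:large} and \eqref{eq:small} and using $M\le(1+\epsilon)\ell$ from Lemma~\ref{lem:before}, we get
\[
(K+1)\,\ell'\le\bigl(2K+\tfrac32\bigr)(1+\epsilon)\,\ell+\tfrac14\,\ell=(2K+2)\,\ell.
\]
Thus $\ell'\le2\ell$.
\end{proof}

\end{document}
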